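# Memory Reduction for Stochastic Games with ω-Regular Objectives

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much memory an agent needs in finite Markov decision processes (MDPs) and turn-based stochastic games with ω-regular objectives. For games without chance, the objectives with memoryless winning strategies were recently characterised. For stochastic games, to our knowledge, only sufficient conditions and conditions on both players at once were known. We give a complete characterisation. An ω-regular objective admits pure memoryless optimal strategies in all stochastic games exactly when it admits memoryless winning strategies in deterministic games and has at most one non-trivial residual. We extend this to every arena-independent memory structure, show that MDPs and stochastic games require the same structures, and decide the property in polynomial time. For almost-sure winning, chance never increases the memory required. The proof records automaton states as explicit choices of the agent, reduces memory in an adversarial game, and returns the adversary's extra moves to chance. Furthermore, we show that the transfer fails for a simple energy objective that is not ω-regular.

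## 1 Introduction

The existence of simple optimal strategies has been a central question about stochastic games since their introduction (Shapley 1953). Pure memoryless strategies are optimal for reachability (Condon 1992) and for parity objectives (Chatterjee, Jurdziński, and Henzinger 2004; Zielonka 2004). Such results give small controllers, and they underlie strategy iteration.

For a general ω-regular objective, the usual approach builds a deterministic parity automaton and solves its product with the game. The automaton then serves as the memory of the strategy, although far less memory is often enough. This leads to the question of which objectives need no memory, and more generally which memory structures suffice for a given objective.

For deterministic games, the memoryless case was raised by Kopczyński (2006) and settled for ω-regular objectives by Casares and Ohlmann (2024). Less is known in the presence of chance. Shift-invariant submixing objectives have memoryless optimal strategies (Gimbert 2007; Gimbert and Kelmendi 2023), but this condition is not necessary. The characterisation of Bouyer et al. (2023) covers MDPs and extends to games when the memory structure suffices for *both* players. To our knowledge, no characterisation for a single player was known in stochastic games, even for ω-regular objectives, and neither was a decision procedure.

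In this paper, we solve this problem for all ω-regular objectives and pure strategies.

- For almost-sure winning, stochastic games need exactly the memory that deterministic games need (Theorem 3).
- For optimal play, an arena-independent memory structure suffices exactly when it suffices in deterministic games and distinguishes the non-trivial residuals of the objective (Theorem 4).
- Such a structure suffices in stochastic games exactly when it suffices in MDPs, and this is decidable in polynomial time (Theorem 6).

Our method adapts the idea behind the state reduction of Weinhuber et al. (2025). They make the choices of an automaton explicit in its alphabet, apply a minimisation result from the adversarial setting, and leave the remaining choices to chance. We follow the same route for strategies. The agent announces a state of the automaton before every move. With these announcements, chance can be replaced by a fair adversary. We reduce memory in the resulting game and then restore chance.

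Furthermore, we show that regularity matters. There is a prefix-independent energy objective that is memoryless in deterministic games but needs memory in an MDP with three vertices (Theorem 7).

## 2 Preliminaries

**Stochastic Games.** An *arena* $G$ is a finite directed multigraph $(V,E)$ with an initial vertex $v_0$. Every vertex belongs to the *agent*, to the *adversary*, or to *chance*, and has an outgoing edge. Every chance vertex carries a distribution that gives each outgoing edge positive probability. Edges are labelled by letters of a finite alphabet $\Sigma$ or by the empty word $\varepsilon$, and no cycle carries only $\varepsilon$. We write $e=(v,c,v')$ for an edge from $v$ to $v'$ with label $c$. An arena is an *MDP* if it has no adversary vertices, and *deterministic* if it has no chance vertices.

A *history* is a finite path from $v_0$, and a *play* is an infinite one. The *trace* of a path is the concatenation of its labels. A strategy of the agent maps each history that ends in one of her vertices to an outgoing edge, so her strategies are pure. The adversary may also randomise.

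For an objective $W\subseteq\Sigma^\omega$, the *guarantee* of a strategy is the infimum, over all adversary strategies, of the probability that the trace is in $W$. The *value* is the supremum of the guarantees. A strategy is *optimal* if it guarantees the value, and *almost-surely winning* if it guarantees $1$. It is *surely winning* if all plays consistent with it have their trace in $W$. In deterministic arenas the last two notions coincide.

**Automata.** Except in Section 8, $W$ is ω-regular and differs from $\emptyset$ and $\Sigma^\omega$. We fix a complete deterministic parity automaton (DPA) $D=(Q,q_0,\delta,\Omega)$ for $W$, all of whose states are reachable. Priorities are on transitions, and a run accepts if the least priority seen infinitely often is even. We put $\delta(q,\varepsilon)=q$ and write $L(q)$ for the language accepted from $q$.

The *residual* of $u\in\Sigma^*$ is $u^{-1}W=\{w\mid uw\in W\}$. The residual of a history is that of its trace. A residual is *proper* if it is neither $\emptyset$ nor $\Sigma^\omega$, and $r(W)$ is the number of proper residuals. If $W$ is prefix-independent, then $r(W)=1$.

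**Products.** The product $G\times D$ has vertices $(v,q)$, owned by the owner of $v$. Each edge $(v,c,v')$ of $G$ gives an edge from $(v,q)$ to $(v',\delta(q,c))$. It inherits its probability from $G$ and its priority from $D$, where $\varepsilon$-edges receive a priority above all others. The value $\mathrm{val}(v,q)$ is the value of $G$ from $v$ for the objective $L(q)$. In particular, it depends on $q$ only through $L(q)$.

**Theorem 1** (Chatterjee, Jurdziński, and Henzinger 2004; Zielonka 2004). *In $G\times D$, the agent has a pure memoryless strategy $\sigma$ that is optimal from every vertex, even among randomised strategies.*

We write $\sigma(v,q)$ for the edge of $G$ that $\sigma$ selects. We use the standard local properties of values. The edge $\sigma(v,q)$ preserves the value, and no edge of the adversary decreases it. At a chance vertex, the value is the expected value of the successor.

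## 3 Strategy Complexity Problem

**Overview.** Theorem 1 gives an optimal strategy with $|Q|$ memory states. We ask which smaller memories work in all arenas for a fixed objective $W$.

**Memory Bounds.** A finite-memory strategy consists of a finite set $M$, an initial state $m_0\in M$, an update function $\mathrm{up}:M\times E\to M$, and a function $\mathrm{next}$ that selects an edge for each agent vertex and memory state. It is *memoryless* if $|M|=1$.

A *skeleton* $S=(M,m_0,\cdot)$ is a complete deterministic automaton over $\Sigma$ without an acceptance condition. We put $m\cdot\varepsilon=m$. A *memory bound* $B$ is either a positive integer or a skeleton.

- A strategy *respects* an integer $k$ if it has at most $k$ memory states.
- It *respects* a skeleton $S$ if it has the states and the initial state of $S$, and $\mathrm{up}(m,(v,c,v'))=m\cdot c$.

**Sufficiency.** We distinguish three notions.

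- $B$ *suffices for sure winning* if, in every deterministic arena where the agent has a surely winning strategy, she has one that respects $B$.
- $B$ *suffices for almost-sure winning* if, in every arena where she has an almost-surely winning strategy, she has one that respects $B$.
- $B$ *suffices for optimal play* if, in every arena, she has an optimal strategy that respects $B$.

We add "in MDPs" when the last two notions are restricted to MDPs. For skeletons, fixing the initial vertex loses nothing. A fresh initial chance vertex with $\varepsilon$-edges to all vertices forces an optimal strategy to be optimal from each of them.

**Residuals.** Optimal play faces one obstacle that sure winning does not: two different proper residuals rank some pair of lotteries differently. Call a skeleton *separating* if any two words with different proper residuals lead it to different states.

**Lemma 1.** *A skeleton that suffices for optimal play in MDPs is separating. An integer that suffices for optimal play in MDPs is at least $r(W)$.*

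The proof is in Appendix B. Our main result says that, for skeletons, this is the only additional obstacle.

## 4 Games with Fairness Assumptions

Our reduction passes through deterministic games in which the adversary is constrained. A *fair arena* $H$ is a deterministic arena with two changes. First, adversary vertices may be *dead ends*, without outgoing edges. Second, $H$ has a finite list of pairs $(R_i,A_i)$ of edge sets, called *requests* and *answers*. A play is *fair* if, for every $i$, it takes edges of $A_i$ infinitely often whenever it takes edges of $R_i$ infinitely often.

A strategy of the agent is *adequate* if both of the following hold:

- **(A1)** Every history consistent with it has a non-empty residual.
- **(A2)** Every fair play consistent with it has its trace in $W$.

Fairness assumptions can help the agent to win, but they never force her to use more memory.

**Theorem 2.** *Let $B$ suffice for sure winning. If the agent has an adequate strategy in a fair arena, then she has an adequate strategy that respects $B$.*

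Intuitively, we enforce one pair at a time by a large counter stored in the arena. The adversary lowers the counter on each request and resets it on each answer. A small strategy for the new arena may consult the counter. By Ramsey's theorem, however, it behaves identically on many counter values, and this common behaviour is adequate without the counter. The proof is in Appendix C.

Theorem 2 is a finite-arena variant of a union theorem of Casares and Ohlmann (2025). We prove it directly, in the form required by our memory model.

## 5 Memory Reduction

We now present the reduction. It takes an arena $G$, the strategy $\sigma$ of Theorem 1, and a bound $B$ that suffices for sure winning. It returns a strategy $\mu$ on $G$ that respects $B$.

- First step: we let the agent announce a state of $D$ before every move.
- Second step: we hand the chance vertices to the adversary, who must be fair with respect to each announcement.
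- Third step: we reduce memory in this fair arena.
- Fourth step: we hand the chance vertices back to chance.

The construction has one parameter, a set $Z\subseteq V\times Q$ that contains $(v_0,q_0)$ and only vertices of positive value. We choose $Z$ after describing the steps.

### Step 1: Making the Choices Explicit

Let $V_Z$ be the projection of $Z$ to $V$. The arena $H$ has agent vertices $V_Z$, adversary vertices $Z$, and a dead end $\mathsf{stop}$. Its initial vertex is $v_0$. It has two kinds of edges.

- For each $(v,q)\in Z$, there is an $\varepsilon$-edge from $v$ to $(v,q)$, called the *announcement* of $q$ at $v$.
- Let $(v,q)\in Z$, and let $e=(v,c,v')$ be an edge of $G$. If $v$ belongs to the agent in $G$, we require $e=\sigma(v,q)$. Then $H$ has an edge $\langle e,q\rangle$ that leaves $(v,q)$. If $(v',\delta(q,c))\in Z$, it has label $c$ and leads to $v'$. Otherwise it has label $\varepsilon$ and leads to $\mathsf{stop}$.

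Every cycle of $H$ projects to a closed walk of $G$ with the same trace, so $H$ has no $\varepsilon$-cycle.

The vertex $v'$ does not store the automaton state, and the agent is free to announce any available state there. The state of $D$ has thus become a choice, recorded on the edges of the play.

### Step 2: Chance to Fairness

For every $(v,q)\in Z$ with $v$ a chance vertex of $G$, and every edge $e$ that leaves $v$, we add one pair. Its only request is the announcement of $q$ at $v$, and its only answer is $\langle e,q\rangle$.

The announcements are essential. Suppose that a coin repeatedly produces $a$ or $b$, and that $W$ asks for infinitely many factors $aa$. The objective holds almost surely, yet the losing word $(ab)^\omega$ uses both outcomes infinitely often. If the agent announces whether the last letter was $a$, a fair adversary must produce both outcomes after each announcement.

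The *truthful* strategy always announces the state that $D$ has reached on the trace so far.

**Lemma 2.** *The truthful strategy is well defined and adequate in $H$.*

### Step 3: Adversarial Memory Reduction

By Lemma 2 and Theorem 2, the agent has an adequate strategy $s$ in $H$ that respects $B$. In general, $s$ has too little memory to be truthful. This does no harm, because the outcomes of chance do not depend on what is announced.

### Step 4: Fairness to Chance

We define $\mu$ on $G$ with the same memory states and initial state as $s$. At a vertex $v\in V_Z$ with memory $m$, let $q$ be the state that $s$ announces.

- If $v$ belongs to the agent, $\mu$ plays $\sigma(v,q)$.
- When an edge $e$ is taken and $\langle e,q\rangle$ does not lead to $\mathsf{stop}$, $\mu$ applies the update of $s$ for the announcement and then its update for $\langle e,q\rangle$.

All other moves and updates are fixed arbitrarily, except that updates follow $B$ if $B$ is a skeleton. Then $\mu$ respects $B$.

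Every play consistent with $\mu$ determines a path of $H$ consistent with $s$, which we call its *shadow*. The shadow either ends in $\mathsf{stop}$, or is infinite and has the same trace as the play.

**Lemma 3.** *Against every adversary strategy, the probability under $\mu$ that the shadow is infinite and the trace is not in $W$ is $0$.*

Lemmas 2 and 3 are proved in Appendices D and E.

It remains to choose $Z$. Suppose that the agent can win almost surely, and let $Z$ consist of the vertices of value $1$. By the local properties of values, no edge of $H$ leads to $\mathsf{stop}$. Hence $\mu$ is almost-surely winning by Lemma 3. Conversely, deterministic arenas are a special case of arenas. We obtain:

**Theorem 3.** *A memory bound suffices for almost-sure winning if, and only if, it suffices for sure winning.*

For optimal play, the announcements must also preserve the value. We ensure this by allowing only states with the correct residual.

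**Theorem 4.**

1. *A skeleton suffices for optimal play if, and only if, it is separating and suffices for sure winning.*
2. *Let $k$ and $k^*$ be the least integers that suffice for sure winning and for optimal play, respectively. Then*
$$\max\{k,r(W)\}\le k^*\le k\cdot r(W).$$
*In particular, $k^*=k$ if $W$ is prefix-independent, and $k^*=r(W)$ if $k=1$.*

The proof is in Appendix F.

**Summary.** To obtain a small strategy for $G$, we solve $G\times D$, select $Z$, build the fair arena $H$, take an adequate strategy that respects $B$, and discard its announcements.

## 6 Direct Test for Skeletons

Theorem 4 reduces the stochastic question to one about deterministic games. We now decide that question, and show that it can be read off from MDPs.

Call an objective *positional* on a class of deterministic arenas if, in each of them, a single memoryless strategy wins from every vertex from which the agent can win. Without qualification, the class is that of all deterministic arenas.

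**Theorem 5** (Casares and Ohlmann 2024). *If an ω-regular objective is positional on finite arenas that have only agent vertices and no $\varepsilon$-edges, then it is positional. Whether the language of a given DPA is positional is decidable in polynomial time.*

To apply this theorem to a skeleton $S=(M,m_0,\cdot)$, we record the state of $S$ in the letters. Fix a linear order on $M$, and consider a word $(p_1,c_1)(p_2,c_2)\cdots$ over $M\times\Sigma$. Its *expected states* are $n_1=m_0$ and $n_{i+1}=p_i\cdot c_i$. A *mismatch* is an index $i$ with $p_i\ne n_i$. The word belongs to $W^S$ if one of the following holds:

- It has a mismatch, and the first one satisfies $p_i<n_i$.
- It has no mismatch, and $c_1c_2\cdots\in W$.

The product of $S$ and $D$, extended by an accepting and a rejecting sink, is a DPA for $W^S$. The order on $M$ makes one recorded state best at each vertex, so that mismatches themselves create no need for memory.

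**Lemma 4.** *The following are equivalent:*

1. *$S$ suffices for almost-sure winning in MDPs.*
2. *$W^S$ is positional.*
3. *$S$ suffices for sure winning.*

The proof is in Appendix G. We can now state our main result.

**Theorem 6.** *For an ω-regular objective $W$ and a skeleton $S$, the following are equivalent:*

1. *$S$ suffices for optimal play in all stochastic games.*
2. *$S$ suffices for optimal play in MDPs.*
3. *$S$ is separating and $W^S$ is positional.*

*Given $S$ and a DPA for $W$, these conditions can be decided in polynomial time.*

Clearly (1) implies (2). Lemmas 1 and 4 show that (2) implies (3). Lemma 4 and Theorem 4 show that (3) implies (1).

To test whether $S$ is separating, we compute the reachable states $(m,q)$ of $S\times D$ and compare the languages $L(q)$ that occur with the same $m$. Emptiness, universality and equivalence of DPAs are decidable in polynomial time. Theorem 5 provides the test for $W^S$.

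Taking the skeleton with one state gives:

**Corollary 1.** *An ω-regular objective $W\notin\{\emptyset,\Sigma^\omega\}$ has pure memoryless optimal strategies in all finite stochastic games if, and only if, it has them in all finite MDPs, if, and only if, $W$ is positional and $r(W)=1$.*

## 7 Examples

**Finitely Many Double Failures.** Let $W$ consist of the words over $\{a,b\}$ with finitely many factors $aa$. It is prefix-independent, and it is positional (Kopczyński 2006). By Corollary 1, it has memoryless optimal strategies in stochastic games.

The submixing criterion does not apply here. It requires every shuffle of two losing words to be losing. The words $(aabbb)^\omega$ and $(bbaab)^\omega$ are losing, but their letter-by-letter interleaving $(ababbababb)^\omega$ is winning.

**Recurrence or an Early Success.** Let $W$ consist of the words over $\{a,b\}$ that contain $aa$ or infinitely many $a$. It is positional (Bouyer et al. 2022), and its proper residuals are $W$ and $a^{-1}W$. Almost-sure winning therefore needs no memory, while optimal play needs exactly two states.

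**Muller Objectives.** These are prefix-independent. Theorem 4 thus transfers the memory bound of Dziembowski, Jurdziński, and Walukiewicz (1997) to stochastic games, recovering a result of Chatterjee (2007).

## 8 Beyond ω-Regular Objectives

Let the letters $f,g,d$ act on the integers as follows:

- $f(x)$ is the least odd integer that is at least $x$.
- $g(x)$ is the least even integer that is at least $x$.
- $d(x)=x-2$.

Starting at $0$ and applying the letters of a word in order produces a sequence of *levels*. Let $W_{\mathrm{en}}$ consist of the words whose levels are bounded from below. This is a countable union of closed sets.

**Theorem 7.** *The objective $W_{\mathrm{en}}$ is prefix-independent, and memoryless strategies suffice for sure winning. However, there is an MDP with three vertices in which the agent can win almost surely and every pure memoryless strategy wins with probability $0$.*

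The MDP is a version of Parrondo's paradox (Harmer and Abbott 1999), where two losing gambles combine into a winning one. The proof is in Appendix H.

## 9 Conclusion

For ω-regular objectives, chance adds one requirement to an arena-independent memory: optimal play must distinguish the proper residuals. For almost-sure winning, and for prefix-independent objectives, it adds none. Upper bounds on memory proved for deterministic games can therefore be reused in stochastic planning.

We have not determined the exact number $k^*$ of arena-dependent memory states when both $k$ and $r(W)$ exceed $1$. In that case Theorem 4 gives only bounds. We have also not considered the memory that randomised strategies can save.

## A Related Work

The closest work on stochastic games is that of Bouyer et al. (2023). They treat general preferences, characterise sufficient skeletons in MDPs through conditions on probability distributions, and lift sufficiency to games when it holds for both players. They also note that memoryless strategies for deterministic games need not remain optimal under chance. Theorem 6 is restricted to ω-regular objectives, but assumes nothing about the adversary's memory and is effective. Chatterjee (2007) transfers deterministic memory bounds for Muller objectives, and Horn (2009) determines the memory of randomised strategies for that class.

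Casares and Ohlmann (2024, 2025) study deterministic games. We use their Theorem 5 as a black box in Section 6. Their 2025 paper bounds the memory of a union of two objectives by the product of their memories, under a condition on prefixes for one of them. Since unfair plays form a Rabin condition, Theorem 2 is a variant of that result, and we do not claim its underlying principle as new. Theorems 3 and 4 do not depend on either paper.

Replacing probability by fairness goes back at least to Pnueli (1983). Banerjee et al. (2023) use transition fairness to solve stochastic games whose winning condition is stated on the arena. Aminof, De Giacomo, and Rubin (2020) show that fairness on the original arena is too weak for temporally extended goals. Fairness on the product is strong enough, but the product stores the very memory that we want to remove. The announcements of Step 1, modelled on the explicit choices of Weinhuber et al. (2025), provide the fairness of the product without storing its state.

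## B Proof of Lemma 1

*Proof.* Let $u_1,\dots,u_j$, with $j\ge2$, have pairwise different proper residuals $L_1,\dots,L_j$. We build an MDP. Its initial vertex picks $i$ uniformly and leads, along a path with trace $u_i$, to a common chance vertex $z$. From $z$, an $\varepsilon$-edge leads to an agent vertex $t_{ab}$, where $(a,b)$ is chosen uniformly among the pairs with $L_a\not\subseteq L_b$.

Choose ultimately periodic words $x\in L_a\setminus L_b$, $y\in L_b$ and $y'\notin L_a$. They exist because the three sets are non-empty and ω-regular. At $t_{ab}$ the agent has two options. The first leads to a lasso with trace $x$. The second leads to a fair coin that chooses between lassos with traces $y$ and $y'$.

After $u_a$, the first option wins with probability $1$ and the second with probability at most $1/2$. After $u_b$, the first wins with probability $0$ and the second with probability at least $1/2$. Both histories have positive probability, and the agent makes only one decision. An optimal strategy therefore decides differently at $t_{ab}$ after $u_a$ and after $u_b$, so its memory states at $z$ differ.

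For any two indices, at least one of their two orderings satisfies $L_a\not\subseteq L_b$. Hence all $j$ memory states at $z$ differ. Taking $j=2$ proves the claim for skeletons. Taking $j=r(W)$ proves the claim for integers, which is trivial when $r(W)=1$. ∎

## C Proof of Theorem 2

*Proof.* We use induction on the number of pairs, for all fair arenas at once. Let $M$ be the state set of $B$ if $B$ is a skeleton, and $\{1,\dots,k\}$ if $B=k$.

**No pairs.** Fix an ultimately periodic word in each non-empty residual. Give every dead end to the agent, and add $\varepsilon$-edges from it to lassos for these words. The result is an ordinary deterministic arena.

An adequate strategy extends to a surely winning one: by (A1), the agent can choose a suitable lasso at any dead end that she reaches. Hence some surely winning strategy respects $B$. Its restriction to the original arena satisfies (A2). It also satisfies (A1), because every consistent history extends to a consistent play of the extended arena.

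**Adding a counter.** Now let $H$ have vertices $V$ and edges $E$, and let $(R,A)$ be its last pair. Replacing $R$ by $R\setminus A$ does not change which plays are fair, so assume that $R\cap A=\emptyset$.

For $N\ge1$, we define a fair arena $H_N$. It has vertices $(v,i)$ for $v\in V$ and $1\le i\le N$, owned as in $H$. It also has the following adversary vertices: an initial vertex $\iota$, vertices $(e,i)$ for $e\in R$, and vertices $(e,*)$ for $e\in A$.

For every edge $e=(v,c,v')$ and every $i$, there is a *main edge* $e_i$ with label $c$. It leads from $(v,i)$ to

- $(e,i)$, if $e\in R$;
- $(e,*)$, if $e\in A$;
- $(v',i)$, otherwise.

The remaining edges have label $\varepsilon$. They lead

- from $\iota$ to every $(v_0,j)$;
- from $(e,i)$ to every $(v',j)$ with $j<i$;
- from $(e,*)$ to every $(v',j)$.

We drop the pair $(R,A)$, and replace each edge $e$ in the other pairs by all its copies $e_i$.

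Keeping only the main edges projects paths of $H_N$ to paths of $H$ with the same trace. In particular, $H_N$ has no $\varepsilon$-cycle. The projection of a play satisfies the pair $(R,A)$, because after the last answer the counter decreases at each request and never increases. An adequate strategy for $H$, applied to projections, is therefore adequate in $H_N$. By induction, $H_N$ has an adequate strategy $s_N$ that respects $B$, with memory set $M$.

**Removing the counter.** Put
$$n=|V||M||Q|,\qquad n'=|E||M||Q|,\qquad K=n+nn'.$$
For $j<i$, colour $\{j,i\}$ with the following data of $s_N$:

1. the memory state after the edge from $\iota$ to $(v_0,i)$;
2. for each agent vertex $v$ and each $m\in M$, the edge $e$ with $\mathrm{next}((v,i),m)=e_i$;
3. for each $e\in E$, the update map $M\to M$ of $e_i$;
4. for each $e=(v,c,v')\in A$, the update map of the edge from $(e,*)$ to $(v',i)$;
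5. for each $e=(v,c,v')\in R$, the update map of the edge from $(e,i)$ to $(v',j)$.

Neither $K$ nor the number of possible colours depends on $N$. By Ramsey's theorem, for large $N$ there is a set of $K+2$ counter values all of whose pairs have the same colour. Remove its least element, and call the rest $I$. Items 1–4 are the same for all $i\in I$, and item 5 is the same for all $j<i$ in $I$.

Define a strategy $s$ on $H$ from this common data. Its initial state is item 1, and its moves are item 2. Its update on $e$ is item 3, followed by item 4 if $e\in A$, or by item 5 if $e\in R$. The strategy $s$ respects $B$. For skeletons, this holds because the additional $\varepsilon$-edges leave the memory unchanged.

Call a path of $H$ *bounded* if each of its segments without an edge of $A$ contains at most $K$ edges of $R$. Every bounded path from $v_0$ that is consistent with $s$ is the projection of a path consistent with $s_N$. To see this, let the adversary choose $\max I$ at the start and after each answer, and the next smaller element of $I$ after each request. This is possible because $|I|=K+1$. By induction along the path, $s$ at $v$ and $s_N$ at $(v,i)$ have the same memory state and select corresponding edges.

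**Adequacy.** Let $\Gamma$ be the graph on $V\times M\times Q$ that tracks the paths consistent with $s$, together with the run of $D$. It has $n$ vertices and at most $n'$ edges.

Suppose that (A1) fails. Then a vertex $(v,m,q)$ with $L(q)=\emptyset$ is reachable in $\Gamma$ in fewer than $n$ steps. This history is bounded, so it lifts to $H_N$, contradicting (A1) for $s_N$.

Suppose that (A2) fails, and let $C$ be the set of edges of $\Gamma$ that a violating play takes infinitely often. The set $C$ is strongly connected. Hence there is a lasso with a stem shorter than $n$ and a closed walk of length at most $nn'$ that uses exactly the edges of $C$. This lasso is also fair and also rejected by $D$.

If its closed walk contains an edge of $A$, then every segment without such an edge has length at most $K$. Otherwise, fairness implies that the closed walk contains no edge of $R$, so the lasso contains fewer than $n$ of them. In both cases the lasso is bounded. It lifts to a fair play of $H_N$ with the same trace, contradicting (A2) for $s_N$. ∎

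## D Proof of Lemma 2

*Proof.* We first show by induction that, whenever the truthful strategy is at $v\in V_Z$ and $D$ is in state $q$, we have $(v,q)\in Z$. This holds initially. It is preserved because $\langle e,q\rangle$ leads to $v'$ only when $(v',\delta(q,c))\in Z$. The truthful announcement is therefore always available.

Vertices of $Z$ have positive value, so $L(q)\ne\emptyset$ for each of them. Announcements and edges to $\mathsf{stop}$ add no letter. This gives (A1).

For (A2), take a fair play consistent with the truthful strategy. It describes a play of $G\times D$ that is consistent with $\sigma$ and stays in $Z$. Let $C$ be the set of product edges taken infinitely often. Then $C$ is strongly connected and contains the edge of $\sigma$ at each of its agent vertices. By fairness, it contains all edges that leave each of its chance vertices.

Start at a vertex of $C$, and let the adversary choose uniformly among his edges in $C$. Against $\sigma$, this gives a finite irreducible Markov chain that almost surely takes exactly the edges of $C$ infinitely often. If the least priority in $C$ were odd, $\sigma$ would win with probability $0$. This is impossible, since $\sigma$ is optimal and the starting vertex has positive value. The least priority in $C$ is therefore even, and the trace of the given play is in $W$. ∎

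## E Proof of Lemma 3

*Proof.* Fix an adversary strategy. Take $(v,q)\in Z$ with $v$ a chance vertex, and an edge $e$ that leaves $v$ with probability $p>0$.

Let $F_t$ be the event that, after $t$ steps in $G$, the shadow has not stopped, the current vertex is $v$, and $s$ announces $q$. This event is determined by the first $t$ steps. On $F_t$, the conditional probability that the next edge is $e$ equals $p$.

Lévy's extension of the Borel–Cantelli lemmas (Williams 1991, Section 12.15) states that, almost surely, a sequence of adapted events occurs infinitely often if the sum of their conditional probabilities diverges. Thus, almost surely, if infinitely many $F_t$ occur, then infinitely many of them are followed by $e$.

There are finitely many pairs, so almost surely the shadow is finite or fair. An infinite fair shadow is consistent with $s$, and its trace is in $W$ by (A2). ∎

## F Proof of Theorem 4

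Call an arena *residual-aware* if any two histories that end in the same vertex and have proper residuals have the same residual. We write $\mathrm{res}(v)$ for this residual, when it exists.

**Claim.** *If $B$ suffices for sure winning, then every residual-aware arena has an optimal strategy that respects $B$.*

*Proof.* If $\mathrm{val}(v_0,q_0)=0$, every strategy is optimal. Otherwise let
$$Z=\{(v,q)\mid \mathrm{res}(v)\text{ is defined},\ L(q)=\mathrm{res}(v),\ \mathrm{val}(v,q)>0\}.$$
Since $\mathrm{res}(v_0)=W$, this set contains $(v_0,q_0)$. Let $\mu$ be the strategy of Section 5, and fix an adversary strategy. Write $v_t$ for the vertex after $t$ steps, and $q_t$ for the true state of $D$ at that time.

As long as the shadow has not stopped, we have $L(q_t)=\mathrm{res}(v_t)$. This holds for $t=0$. If it holds at time $t$, the announced state $q$ satisfies $L(q)=L(q_t)$. After an edge with label $c$, we therefore have $L(q_{t+1})=L(\delta(q,c))$. If the shadow does not stop, this language equals $\mathrm{res}(v_{t+1})$ by the definition of $H$.

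If the shadow does stop, then $(v_{t+1},\delta(q,c))\notin Z$. Should $L(q_{t+1})$ be proper, it equals $\mathrm{res}(v_{t+1})$ by residual-awareness, and so the value must be $0$. Should it be empty, the value is also $0$. Hence, at a stop,
$$\mathrm{val}(v_{t+1},q_{t+1})=0\quad\text{or}\quad L(q_{t+1})=\Sigma^\omega. \tag{1}$$

Let $X_t=\mathrm{val}(v_t,q_t)$, frozen immediately after the edge on which the shadow stops. At an agent vertex, $\mu$ plays $\sigma(v_t,q)$ for a state $q$ with $L(q)=L(q_t)$. Values depend only on these languages, so this move preserves $X_t$. Moves of the adversary do not decrease $X_t$, and chance preserves it in expectation. Thus $(X_t)$ is a bounded submartingale. It converges almost surely to some $X_\infty$ with $\mathbb E[X_\infty]\ge X_0$.

Let $Y$ be the indicator of the event that the trace is in $W$. If the shadow stops, then $Y\ge X_\infty$ by (1). If it is infinite, then $Y=1$ almost surely by Lemma 3. Therefore
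$$\mathbb E[Y]\ge\mathbb E[X_\infty]\ge\mathrm{val}(v_0,q_0).$$
As the adversary strategy was arbitrary, $\mu$ is optimal. ∎

*Proof of Theorem 4.* A bound that suffices for optimal play suffices for sure winning, because deterministic arenas are a special case. Together with Lemma 1, this gives necessity in part 1 and the lower bound in part 2.

Now let $S$ be separating and suffice for sure winning. For any arena $G$, the product $G\times S$ is residual-aware. Its histories correspond to those of $G$, with the same traces and probabilities. By the claim, it has an optimal strategy that respects $S$. The memory state of this strategy always equals the $S$-component of the current vertex. It therefore defines an optimal strategy on $G$ that respects $S$.

For the upper bound in part 2, take the product of $G$ with the automaton whose states are the residuals of $W$. This arena is residual-aware, so it has an optimal strategy with at most $k$ memory states. We simulate it on $G$ by storing its memory state together with the current residual. Only proper residuals need to be stored, since the outcome is decided once the residual is $\emptyset$ or $\Sigma^\omega$. Hence $k\cdot r(W)$ states suffice. ∎

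## G Proof of Lemma 4

*Proof.* Theorem 3 shows that (3) implies (1).

**(2) implies (3).** Given a deterministic arena $G$, form $G\times S$. Relabel each edge that reads a letter $c$ from skeleton state $m$ by $(m,c)$, and keep the $\varepsilon$-edges. No play from $(v_0,m_0)$ has a mismatch, so $W^S$ agrees with $W$ on these plays. A memoryless winning strategy in this product is a winning strategy on $G$ that respects $S$.

**(1) implies (2).** By Theorem 5, it is enough to consider a finite arena over $M\times\Sigma$ that has only agent vertices and no $\varepsilon$-edges. For a vertex $v$, let $t(v)$ be the least first component of a label on an edge that leaves $v$. Delete all edges that leave $v$ with a larger first component.

This does not change the vertices from which the agent can win. Consider a winning path and the first deleted edge on it, leaving $v$ with first component $p>t(v)$. If a mismatch occurred earlier, the path has already won, and any continuation will do. Otherwise the expected state $n$ satisfies $p\le n$. Then $t(v)<n$, so any remaining edge at $v$ wins immediately.

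Call a remaining edge from $v$ to $v'$ with label $(t(v),c)$

- *exact*, if $t(v')=t(v)\cdot c$;
- *good*, if $t(v')<t(v)\cdot c$;
- *bad*, otherwise.

Every path from a vertex $v$ with $t(v)<m_0$ wins, and every path from a vertex with $t(v)>m_0$ loses. From a vertex with $t(v)=m_0$, a path wins precisely when its first non-exact edge is good, or when all its edges are exact and its $\Sigma$-trace is in $W$.

Let $X$ be the set of vertices from which a sequence of exact edges, possibly empty, is followed by a good edge. At each vertex of $X$, select the first edge of a shortest such path. These choices win from every $v\in X$ with $t(v)=m_0$.

No exact edge enters $X$ from outside. Let $G'$ consist of the vertices outside $X$ that start an infinite path of exact edges, together with the exact edges between them. Project its labels to $\Sigma$. The winning vertices not yet covered form the set $U$ of vertices $v$ of $G'$ with $t(v)=m_0$ that start a path of $G'$ with trace in $W$.

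If $U\ne\emptyset$, add to $G'$ an initial chance vertex with an $\varepsilon$-edge to each vertex of $U$. The agent can win this MDP almost surely. By (1), she can do so with a strategy that respects $S$. Each vertex of $U$ is selected with positive probability and determines a single play, so all these plays are winning.

Along an exact path from $U$, the state of $S$ at a vertex $v$ is $t(v)$. Selecting $\mathrm{next}(v,t(v))$ at each vertex $v$ of $G'$ therefore wins from all of $U$. Select arbitrary remaining edges at all other vertices. The resulting memoryless strategy wins from every winning vertex. ∎

## H Proof of Theorem 7

*Proof.* The maps $f,g,d$ are monotone and commute with $x\mapsto x+2$. The level sequences of a word from any two starting levels therefore stay at bounded distance. Thus $W_{\mathrm{en}}$ does not depend on the starting level, and it is prefix-independent.

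**Deterministic arenas.** We use the standard minimal-credit argument for energy games, with $\varepsilon$ acting as the identity. Let $\mathrm{cr}(v)$ be the least $x\ge0$ such that the agent can keep the level non-negative forever from vertex $v$ and level $x$. Let $F$ be the set of vertices where such an $x$ exists.

At an agent vertex $v\in F$, some edge $(v,c,v')$ satisfies $v'\in F$ and $c(\mathrm{cr}(v))\ge\mathrm{cr}(v')$. At an adversary vertex of $F$, every edge does. Select one such edge at each agent vertex of $F$. By monotonicity, this memoryless strategy keeps the level at least $\mathrm{cr}$ of the current vertex, once it starts there. It therefore wins from all of $F$.

We show that the agent cannot win from outside $F$. Each edge lowers the level by at most $2$. Hence an agent vertex outside $F$ has no edge into $F$, and an adversary vertex outside $F$ has an edge that stays outside. So $V\setminus F$ induces a subarena.

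The agent has no finite credit in this subarena either. Otherwise, let $J$ bound the credits on $F$, and raise her starting level by $2J+2$. She would keep the level at least $2J+2$ inside the subarena, and would have enough credit after any move into $F$. Her starting vertex would then belong to $F$.

Safety games are determined. So, from every vertex outside $F$ and every non-negative level, the adversary can force a negative level while staying outside $F$. After an even shift, we may take the starting level to be $0$ or $1$. He can thus force a strict decrease from any level, and by repeating this he makes the levels unbounded from below.

**The MDP.** The agent owns the initial vertex, which has $\varepsilon$-edges to two chance vertices $v_f$ and $v_g$. Both return to the initial vertex. The vertex $v_f$ produces $f$ with probability $3/4$ and $d$ with probability $1/4$. The vertex $v_g$ produces $g$ with probability $3/4$ and $d$ with probability $1/4$.

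A memoryless strategy always chooses the same chance vertex. As $d$ preserves parity, the level then increases at most once. The letter $d$ almost surely occurs infinitely often, so the strategy wins with probability $0$.

Now choose $v_f$ at even levels and $v_g$ at odd levels. The increments are independent and equal $+1$ with probability $3/4$ and $-2$ with probability $1/4$. Their mean is $1/4$. By the strong law of large numbers, the level almost surely tends to $+\infty$, so this strategy wins almost surely. ∎
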